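\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KH}{\mathbb{K}H^n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}

\title{Sharp Reilly and Harrell--Loss inequalities in complex,
quaternionic and Cayley hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed immersed hypersurface in a complex, quaternionic
or Cayley hyperbolic space. We prove that the first positive
eigenvalue of its Laplacian is at most that of the geodesic sphere
whose mean curvature has the same mean square. We also prove that the
second eigenvalue of the Jacobi operator of $M$ is at most zero. In
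both results, equality holds exactly for geodesic spheres. Thus the
inequality of Reilly and the theorem of Harrell and Loss, known in
space forms, have sharp versions in every rank one symmetric space of
noncompact type. No condition on the curvature, size or topology of
$M$ is needed.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected $m$-dimensional hypersurface immersed in
a Riemannian manifold. We write $\nu$ for a local unit normal, $A$ for
the shape operator, $H=\tr A$ for the (unnormalized) mean curvature and
$|M|$ for the volume. The Jacobi operator of $M$ is
$$J=-\Delta-|A|^2-\Ric(\nu,\nu),$$
acting on functions. For an operator $L=-\Delta+V$ with $V$ smooth, we
list the eigenvalues as $\lambda_1(L)<\lambda_2(L)\le\cdots$. In
particular, $\lambda_2(-\Delta)$ is the first positive eigenvalue of
the Laplacian.

In a space form, $\lambda_2(-\Delta)$ is controlled by the mean
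curvature. This was discovered by Reilly \cite{R} in Euclidean space,
and the spherical case follows from his work. Heintze \cite{He}
obtained a hyperbolic version involving $\max H^2$, and El Soufi and
Ilias replaced the maximum by the average.

\begin{thm}[\cite{R}, \cite{EI1}]\label{old1}
Let $M$ be a closed hypersurface of dimension $m\ge2$ in the simply
connected space form of curvature $\delta$. Then
$$\lambda_2(-\Delta)\le\frac1{|M|}\int_M\Big(\frac{H^2}{m}+m\delta\Big).$$
For $\delta\le0$, equality characterizes geodesic spheres.
\end{thm}

A related problem arose in the work of Alikakos and Fusco \cite{AF} on
phase boundaries. It asks whether $\lambda_2(J)$ must be negative
unless $M$ is a sphere. Harrell and Loss \cite{HL} solved it in
Euclidean space. El Soufi and Ilias then treated all space forms.

\begin{thm}[\cite{HL}, \cite{EI2}]\label{old2}
In the setting of Theorem \ref{old1}, every smooth $V$ satisfies
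$$\lambda_2(-\Delta+V)\le\frac1{|M|}\int_M\Big(V+\frac{H^2}{m}+m\delta\Big).$$
Moreover $\lambda_2(J)\le0$, with equality exactly for geodesic spheres.
\end{thm}

The remaining rank one symmetric spaces of noncompact type are the
hyperbolic spaces $\KH$, where $\mathbb K=\mathbb C$, $\mathbb H$ or
$\mathbb O$ and $n\ge2$ (with $n=2$ for $\mathbb O$). We scale them so
that the sectional curvatures fill $[-4,-1]$, and we put
$$d=\dim_{\mathbb R}\mathbb K,\qquad m=dn-1,\qquad q=d-1,\qquad p=m-q.$$
The geodesic sphere $S_r$ of radius $r$ has mean curvature $H_r$ and
first positive eigenvalue $\Lambda_r$, where
\begin{equation}\label{HL}
H_r=m\coth r+q\tanh r,\qquad
\Lambda_r=\frac{m}{\sinh^2r}-\frac{q}{\cosh^2r}
\end{equation}
(see Example \ref{sphere}). As $r$ runs through $(0,\infty)$, $H_r$
decreases from $\infty$ to $m+q$.

Several estimates apply to these spaces. Niu and Xu \cite{NX} extended
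the inequality of Theorem \ref{old1} with $\delta=-1$ to
Cartan--Hadamard manifolds of curvature at most $-1$; see also Chen and
Gui \cite{CG}. That bound is strict on the geodesic spheres of $\KH$.
Santhanam \cite{S} bounded $\lambda_2(-\Delta)$ by the average of
$\Lambda_r$ over $M$, where $r$ is the distance to a center of mass.
His bound is attained by geodesic spheres, but it depends on the
position of $M$ rather than on its curvature. For the compact rank one
spaces, estimates are given in \cite{EHI} and \cite{BM}.

To our knowledge, it has remained open whether the Reilly inequality
has a version in $\KH$ that is sharp on geodesic spheres, and whether
the Harrell--Loss theorem holds there. We answer both questions.

\begin{thm}\label{A}
Let $M$ be a closed connected immersed hypersurface in $\KH$. Then
there is a unique $R>0$ with $H_R^2=\frac1{|M|}\int_MH^2$, and
$$\lambda_2(-\Delta)\le\Lambda_R.$$
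Equality holds if and only if $M$ is a geodesic sphere.
\end{thm}

\begin{thm}\label{B}
Let $M$ be a closed connected immersed hypersurface in $\KH$. Then
$$\lambda_2(J)\le0.$$
Equality holds if and only if $M$ is a geodesic sphere.
\end{thm}

From \eqref{HL} one computes
\begin{equation}\label{compare}
\Lambda_R=\frac{H_R^2}{m}-m-3q+\frac{pq}{m}\tanh^2R.
\end{equation}
Hence Theorem \ref{A} lowers the Cartan--Hadamard bound by more than
$2q$. It is optimal for every possible value of the average of $H^2$.

We can also allow an arbitrary potential, except in one space. Define
$\Phi:[0,\infty)\to\mathbb R$ by
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(H_r^2)&=\Lambda_r&&\text{for } r>0,\\
\Phi(y)&=\frac{y}{m+q}-(m+q)&&\text{for } 0\le y\le(m+q)^2.
\end{aligned}
\end{equation}
For $q=0$ this would be the function $y/m-m$ of Theorem \ref{old2}.

\begin{thm}\label{C}
Let $M$ be a closed connected immersed hypersurface in
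$\KH\ne\mathbb CH^2$, and let $V$ be a smooth function on $M$. Then
$$\lambda_2(-\Delta+V)\le\frac1{|M|}\int_M\big(V+\Phi(H^2)\big).$$
Equality holds if and only if $M$ is a geodesic sphere and $V$ is
constant.
\end{thm}

The proofs use the center of mass method of Weinberger \cite{W}, Hersch
\cite{Her} and Li--Yau \cite{LY}. As in \cite{EI2} and \cite{LW}, we
balance a vector-valued map against the first eigenfunction and estimate
its energy through a divergence identity. The conformal maps into a
sphere used there do not exist for $\KH$. We use radial maps instead, of
the kind that appear in \cite{AS} and \cite{S}. The new ingredients are
the radial profile \eqref{g} and the identity of Lemma \ref{divW}.

\section{Preliminaries}

From now on, $x:M\to\KH$ is an immersion of a closed connected
$m$-manifold. All our integrands are unchanged when $\nu$ is replaced by
$-\nu$, so $M$ need not be orientable. We will use the inequalities
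\begin{equation}\label{dims}
q\ge1,\qquad m\ge2q+1\ge3.
\end{equation}
Here $m=3$ for $\mathbb CH^2$, and $m\ge5$ in all other cases. For the
basic geometry of $\KH$, see \cite[\S19]{Mo} and \cite{AS}. The Ricci
curvature is $-(p+4q)$, so
$$J=-\Delta-|A|^2+p+4q.$$

Fix $o\in\KH$. Let $r$ be the distance from $o$, and let
$\theta=r^{-1}\exp_o^{-1}$, a map into the unit sphere $\mathbb S^m$ of
$T_o\KH$. The Hopf fibration of $\mathbb S^m$ has great $q$-spheres as
fibers. It splits the round metric as $g_{\mathcal H}+g_{\mathcal V}$,
with horizontal rank $p$ and vertical rank $q$. The metric of $\KH$ is
\begin{equation}\label{metric}
dr^2+\sinh^2r\,g_{\mathcal H}+\sinh^2r\cosh^2r\,g_{\mathcal V}.
\end{equation}
The orthogonal projections $\Pi_{\mathcal H}$ and $\Pi_{\mathcal V}$ are
parallel along geodesics from $o$. Set
$$k=\coth r,\qquad
\varepsilon=(k-k^{-1})^2=\frac1{\sinh^2r\cosh^2r}.$$
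With $\bar\nabla$ the ambient connection and a prime denoting $d/dr$,
we have
\begin{equation}\label{hess}
\bar\nabla^2r=k\,\Pi_{\mathcal H}+(k+k^{-1})\,\Pi_{\mathcal V},
\end{equation}
\begin{equation}\label{radial}
\begin{gathered}
H_r=mk+qk^{-1},\qquad \Lambda_r=mk^2+qk^{-2}-m-q,\\
k'=1-k^2,\qquad H_r'=-\Lambda_r.
\end{gathered}
\end{equation}

Our sign convention is $AY=\bar\nabla_Y\nu$. If $Y$ is an ambient vector
field along $M$, with tangential part $Y^\top$, and $\{e_i\}$ is an
orthonormal frame of $M$, then
\begin{equation}\label{div}
\Div Y^\top=\sum_{i=1}^m\langle\bar\nabla_{e_i}Y,e_i\rangle-H\langle Y,\nu\rangle.
\end{equation}
We regard $r$, $\theta$, $H_r$ and $\Lambda_r$ as functions on $M$, and
we put
$$c=\langle\partial_r,\nu\rangle,\qquad t=|\nabla r|^2=1-c^2,\qquad
h=|\Pi_{\mathcal H}\nu|^2.$$
Then $0\le h\le t\le1$ and $|\Pi_{\mathcal V}\nu|^2=t-h$. By
\eqref{hess} and \eqref{div},
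\begin{equation}\label{Dr}
\begin{aligned}
\Delta r&=(p-h)k+(q-t+h)(k+k^{-1})-Hc\\
&\ge H_r-(k+k^{-1})t-Hc.
\end{aligned}
\end{equation}
By \eqref{metric},
$$|\nabla\theta|^2=\frac{p-h}{\sinh^2r}+\varepsilon(q-t+h)
=\Lambda_r-\varepsilon t-\frac{h}{\cosh^2r}.$$
So for a map of the form $F=g(r)\theta$ we have $|F|^2=g^2$ and
\begin{equation}\label{energy}
|\nabla F|^2=g^2\Lambda_r+\big((g')^2-g^2\varepsilon\big)t-\frac{g^2h}{\cosh^2r}.
\end{equation}

These formulas hold off the finite set $x^{-1}(o)$. Near a point of this
set, $r$ is comparable to the intrinsic distance from that point. Since
$m\ge3$, this has two consequences. First, $g(r)\theta\in W^{1,2}(M)$
whenever $g$ is smooth for $r>0$ and $g,g'$ are bounded near $0$. Second,
the divergence theorem holds for fields of size $O(r^{-1})$ with
divergence $O(r^{-2})$, because the flux through a small sphere of
radius $\rho$ is $O(\rho^{m-2})$.

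Finally, suppose that $t=0$ almost everywhere. Then $r$ is a positive
constant, and $x$ is a covering of $S_r$. Since $S_r$ is simply
connected, $M$ is a geodesic sphere centered at $o$.

\section{An example and some lemmas}

We begin with the equality case. The following computation is known (cf.
\cite{AS}).

\begin{ex}\label{sphere}
Let $M=S_r$. By \eqref{hess}, $H=H_r$ and
$$|A|^2-(p+4q)=p(k^2-1)+q(k-k^{-1})^2=\Lambda_r.$$
Hence $J=-\Delta-\Lambda_r$. Let $\Delta_0$ be the Laplacian of
$\mathbb S^m$ and $\Delta_{\mathcal V}$ the Laplacian along the Hopf
fibers. Since the fibers are totally geodesic, these operators commute,
and
$$\Delta=\frac{\Delta_0}{\sinh^2r}-\frac{\Delta_{\mathcal V}}{\cosh^2r}$$
(see \cite{BB}). A spherical harmonic of degree $j$ restricts on each
fiber to a polynomial of degree at most $j$. On such harmonics we
therefore have $-\Delta_{\mathcal V}\le j(j+q-1)$, with equality if
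$j=1$. It follows that on them
$$-\Delta\ge\frac{j(j+m-1)}{\sinh^2r}-\frac{j(j+q-1)}{\cosh^2r}
=j\Lambda_r+j(j-1)\varepsilon,$$
again with equality if $j=1$. Thus
$$-\Delta\theta=\Lambda_r\theta,\qquad\lambda_2(-\Delta)=\Lambda_r,\qquad
\lambda_2(J)=0.$$
\end{ex}

The next lemma is the standard center of mass argument.

\begin{lem}\label{balance}
Let $g:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and not
identically zero. Assume that $g$ is smooth for $r>0$ and that $g'$ is
bounded near $0$. For every smooth $V$ on $M$ there is a point $o$ such
that $F=g(r)\theta$ satisfies
\begin{equation}\label{minmax}
\lambda_2(-\Delta+V)\int_M|F|^2\le\int_M\big(|\nabla F|^2+V|F|^2\big).
\end{equation}
If equality holds, then $(-\Delta+V)F=\lambda_2(-\Delta+V)F$.
\end{lem}

\begin{proof}
Let $u>0$ be a first eigenfunction of $-\Delta+V$, and let
$G(r)=\int_0^rg$. The function
$$o\longmapsto\int_Mu\,G\big(\operatorname{dist}(o,x)\big)$$
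is continuous and tends to infinity at infinity, so it attains its
minimum. The integrand is locally Lipschitz in $o$, uniformly on $M$.
Off $x^{-1}(o)$ it is differentiable in $o$, with gradient
$-ug(r)\theta$. By dominated convergence, $\int_MuF=0$ at a minimum
point. Now apply the variational characterization of $\lambda_2$ to each
component of $F$ and add the results.
\end{proof}

The following two lemmas compare $H$ with the mean curvature of geodesic
spheres.

\begin{lem}\label{large}
We have $\int_MH^2>(m+q)^2|M|$.
\end{lem}

\begin{proof}
Choose $o\notin x(M)$, and put $a=m+q=p+2q\ge4$. In the first line of
\eqref{Dr} we have $p-h>0$, $q-t+h\ge0$, $k>1$ and $k+k^{-1}>2$.
Integration gives $\int_MHc>\int_M(a-2t)$. Since $H^2\ge2aHc-a^2(1-t)$,
we obtain
$$\int_MH^2>\int_M\big(a^2+a(a-4)t\big)\ge a^2|M|.\qedhere$$
\end{proof}

\begin{lem}\label{weighted}
Let $\mu(r)>0$ be smooth for $r>0$, with $\mu$ and $\mu'$ bounded near
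$0$. For every choice of $o$,
$$\int_M\mu\,(H^2-H_r^2)\ge
\int_M\Big[\mu\big(m(m-3)k^2-m\varepsilon\big)+2\mu'H_r\Big]t.$$
\end{lem}

\begin{proof}
We integrate $\Div(\mu H_r\nabla r)$ and use \eqref{radial} and
\eqref{Dr}. This gives
$$\int_M\mu H_rHc\ge\int_M\mu H_r^2
+\int_M\big[\mu'H_r-\mu\Lambda_r-\mu(k+k^{-1})H_r\big]t.$$
Together with $H^2\ge2H_rHc-H_r^2(1-t)$, it yields
$$\int_M\mu\,(H^2-H_r^2)\ge
\int_M\Big[\mu\big(H_r^2-2(k+k^{-1})H_r-2\Lambda_r\big)+2\mu'H_r\Big]t.$$
By \eqref{radial},
\begin{multline*}
H_r^2-2(k+k^{-1})H_r-2\Lambda_r+m\varepsilon\\
=m(m-3)k^2+2m(q-1)+(q^2-4q+m)k^{-2}.
\end{multline*}
The last two terms are nonnegative, since \eqref{dims} gives $q\ge1$ and
$q^2-4q+m\ge(q-1)^2$.
\end{proof}

For the Jacobi operator we need the whole second fundamental form.
Indeed, by \eqref{compare}, replacing $|A|^2$ by $H^2/m$ loses a positive
amount even on geodesic spheres. Put
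$$\zeta=\cosh^2r,\qquad\sigma=\sinh^2r,\qquad b=\zeta+\sigma,$$
$$T=p\zeta+qb,\qquad N=p\zeta^2+qb^2.$$
Since $b=1+2\sigma$ and $b^2=1+4\zeta\sigma$, we have
\begin{equation}\label{N}
N=bT-p\zeta\sigma=p\zeta+q+(p+4q)\zeta\sigma.
\end{equation}
The function $\zeta$ is smooth on $\KH$. By \eqref{hess},
\begin{equation}\label{XB}
X:=\tfrac12\bar\nabla\zeta=\sqrt{\zeta\sigma}\,\partial_r,\qquad
B:=\tfrac12\bar\nabla^2\zeta=b\,I-\sigma\,\Pi_{\mathcal H}.
\end{equation}

\begin{lem}\label{ambient}
For every unit vector $w$ tangent to $\KH$,
$$(\bar\nabla_wB)(w,w)=4\langle X,w\rangle.$$
Moreover,
$$\overline{\Div}\,B=(p+4)X,\qquad
\bar\nabla_XB=2\zeta\sigma\,(2I-\Pi_{\mathcal H}).$$
\end{lem}

\begin{proof}
We use the model of $\KH$ by rank one idempotents in the Jordan algebra
of matrices that are Hermitian for a form of signature $(n,1)$. This
model includes the Cayley plane. In it, isometries act linearly, and
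$\zeta(y)=\tr(y\circ o)$ is a linear function of $y$. Every unit speed
geodesic is congruent to a standard one, whose nonzero entries at time
$\ell$ are, up to sign, $\cosh^2\ell$, $\cosh\ell\sinh\ell$ and
$\sinh^2\ell$. So along any such geodesic, $\zeta$ is a linear combination
of $1$, $e^{2\ell}$ and $e^{-2\ell}$. Hence
$d^3\zeta/d\ell^3=4\,d\zeta/d\ell$, which is the first formula.

Next, $\tr B=p\zeta+(q+1)(2\zeta-1)$. Since $B$ is a Hessian, the Ricci
identity gives
$$\overline{\Div}\,B=\bar\nabla\tr B+\Ric(X)
=2(p+2q+2)X-(p+4q)X=(p+4)X.$$
The last formula follows from \eqref{XB}, because $X(b)=4\zeta\sigma$,
$X(\sigma)=2\zeta\sigma$ and $\Pi_{\mathcal H}$ is radially parallel.
\end{proof}

On $M$, let $\hat B$ be the restriction of the bilinear form $B$ to $TM$,
and define
$$s=\langle X,\nu\rangle=\sqrt{\zeta\sigma}\,c,\qquad
\omega=b-B(\nu,\nu)=\sigma h,\qquad D=\hat B+\frac\omega2\,I.$$
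By \eqref{XB},
$$|(B\nu)^\top|^2=\sigma^2h(1-h)=\sigma\omega-\omega^2,\qquad
\tr\hat B=T+\omega,$$
and
$$|\hat B|^2=|B|^2-B(\nu,\nu)^2-2|(B\nu)^\top|^2=N+2\zeta\omega+\omega^2.$$
Therefore
\begin{equation}\label{D}
|D|^2=N+(2\zeta+T)\omega+\Big(2+\frac m4\Big)\omega^2.
\end{equation}

\begin{lem}\label{divW}
The smooth vector field
$W=2s\,(B\nu)^\top-\big(b+B(\nu,\nu)\big)X^\top$ on $M$ satisfies
$$\Div W=2s\langle A,D\rangle-2N-(2p+8)\zeta\sigma t+T\omega-\omega^2.$$
\end{lem}

\begin{proof}
Differentiating $s$, and using \eqref{div} and Lemma \ref{ambient}, we
find
\begin{align*}
\nabla s&=(B\nu)^\top+AX^\top,\\
\Div X^\top&=T+\omega-Hs,\\
\Div(B\nu)^\top&=\langle\overline{\Div}\,B,\nu\rangle
-(\bar\nabla_\nu B)(\nu,\nu)+\langle A,\hat B\rangle-HB(\nu,\nu)\\
&=ps+\langle A,\hat B\rangle-H(b-\omega).
\end{align*}
Since $X^\top=X-s\nu$ and $s^2=\zeta\sigma(1-t)$, Lemma \ref{ambient}
also gives
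\begin{align*}
X^\top\big(B(\nu,\nu)\big)
&=2\langle AX^\top,B\nu\rangle+2\zeta\sigma(2-h)-4s^2\\
&=2\langle AX^\top,B\nu\rangle+4\zeta\sigma t-2\zeta\omega.
\end{align*}
In addition, $X^\top(b)=4|X^\top|^2=4\zeta\sigma t$. The terms
$\langle AX^\top,B\nu\rangle$ cancel in $\Div W$, and we are left with
\begin{align*}
\Div W={}&2(\sigma\omega-\omega^2)+2ps^2+2s\langle A,\hat B\rangle-2sH(b-\omega)\\
&-8\zeta\sigma t+2\zeta\omega-(2b-\omega)(T+\omega-Hs)\\
={}&2s\langle A,\hat B\rangle+sH\omega+2p\zeta\sigma(1-t)-8\zeta\sigma t
-2bT+T\omega-\omega^2.
\end{align*}
The first two terms add up to $2s\langle A,D\rangle$, and \eqref{N}
completes the proof.
\end{proof}

\begin{lem}\label{key}
For every choice of $o$, the map $F=\sinh r\cosh r\;\theta$ satisfies
$$\int_M\Big(|\nabla F|^2+(p+4q-|A|^2)|F|^2\Big)
\le-\int_M\Big(\big|\sqrt{\zeta\sigma}\,A-cD\big|^2+p\zeta^2t\Big).$$
\end{lem}

\begin{proof}
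Here $g^2=\zeta\sigma$ and $g'=b$, so \eqref{energy} becomes
$|\nabla F|^2=p\zeta+q+4\zeta\sigma t-\omega$. By \eqref{N},
$$|\nabla F|^2+(p+4q)|F|^2=N+4\zeta\sigma t-\omega.$$
On the other hand,
$$|A|^2|F|^2=\big|\sqrt{\zeta\sigma}\,A-cD\big|^2+2s\langle A,D\rangle-(1-t)|D|^2.$$
We subtract these two equations and apply Lemma \ref{divW} and \eqref{D}.
The result is
\begin{equation}\label{pointwise}
|\nabla F|^2+(p+4q-|A|^2)|F|^2
=-\Div W-\big|\sqrt{\zeta\sigma}\,A-cD\big|^2-E_1-E_2,
\end{equation}
where
\begin{align*}
E_1&=\big(N+(2p+4)\zeta\sigma\big)t-(2T+2\zeta-1)\omega,\\
E_2&=(2\zeta+T)t\omega+\omega^2-(1-t)\Big(2+\frac m4\Big)\omega^2.
\end{align*}
Now $0\le\omega\le\sigma t$ and $b-2\sigma=1$, so
\begin{align*}
E_1&\ge\big(N+(2p+4)\zeta\sigma-(2T+2\zeta-1)\sigma\big)t\\
&=(p\zeta^2+qb+2\zeta\sigma+\sigma)\,t\ \ge\ p\zeta^2t.
\end{align*}
Also $2\zeta+T\ge(m+2)\sigma$. Hence $(2\zeta+T)t\omega\ge(m+2)\omega^2$,
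and $E_2\ge0$. The lemma follows by integrating \eqref{pointwise}.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\noindent{\bf Proof of Theorem \ref{A}:}
By Lemma \ref{large}, the radius $R$ exists and is unique. Put
$\tau=\coth^2r\,\coth^2R>1$, and define $g>0$ by
\begin{equation}\label{g}
g(r)^2=\frac{m^2\tau-q^2}{m\tau-q}=m+\frac{pq}{m\tau-q}.
\end{equation}
The function $g$ is increasing. It is a smooth function of $\tanh^2r$,
so it extends smoothly to $r=0$. By \eqref{radial},
\begin{align*}
H_r^2-H_R^2&=(\coth^2r-\coth^2R)\,(m^2-q^2/\tau),\\
\Lambda_r-\Lambda_R&=(\coth^2r-\coth^2R)\,(m-q/\tau).
\end{align*}
Thus
\begin{equation}\label{match}
g^2(\Lambda_r-\Lambda_R)=H_r^2-H_R^2.
\end{equation}

Take $o$ and $F=g(r)\theta$ from Lemma \ref{balance} with $V=0$. We use
\eqref{energy}, \eqref{match} and $\int_MH_R^2=\int_MH^2$, and then Lemma
\ref{weighted} with $\mu=1$:
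\begin{equation}\label{Aest}
\begin{aligned}
\big(\lambda_2(-\Delta)-\Lambda_R\big)\int_Mg^2
&\le\int_M(H_r^2-H^2)+\int_M\big((g')^2-g^2\varepsilon\big)t\\
&\le-\int_M\Psi\,t,
\end{aligned}
\end{equation}
where
$$\Psi=m(m-3)k^2+(g^2-m)\varepsilon-(g')^2.$$

We claim that $\Psi>0$ for all $r>0$. Since $\tau'=-2\tau(k-k^{-1})$,
differentiating \eqref{g} gives
$$(g')^2=(g^2-m)\,\varepsilon\cdot\frac{pq}{m^2\tau-q^2}
\cdot\Big(\frac{m\tau}{m\tau-q}\Big)^2.$$
The last two factors decrease in $\tau$ on $[1,\infty)$. Hence
$$(g')^2\le\gamma\,(g^2-m)\varepsilon,\qquad\text{where}\quad
\gamma=\frac{q}{m+q}\cdot\frac{m^2}{p^2}.$$
If $m=3$, then $q=1$, $p=2$ and $\gamma=9/16$, so $\Psi>0$. Suppose that
$m\ge5$. From $m>2q$ we get $\gamma<4/3$. Also $g^2-m<q$ and
$\varepsilon<k^2$. Therefore
$$(g')^2<\tfrac43qk^2<m(m-3)k^2,$$
and again $\Psi>0$.

Now \eqref{Aest} shows that $\lambda_2(-\Delta)\le\Lambda_R$. Equality
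forces $t=0$ almost everywhere, so $M$ is a geodesic sphere. The converse
is contained in Example \ref{sphere}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}:}
Apply Lemma \ref{balance} with $V=p+4q-|A|^2$ and
$g(r)=\sinh r\cosh r$. For the resulting point $o$, Lemma \ref{key} gives
\begin{equation}\label{Best}
\lambda_2(J)\int_M\sinh^2r\cosh^2r\le-p\int_M\cosh^4r\,|\nabla r|^2.
\end{equation}
Hence $\lambda_2(J)\le0$. If $\lambda_2(J)=0$, then $t=0$ almost
everywhere and $M$ is a geodesic sphere. Example \ref{sphere} gives the
converse.\qed

\begin{rem}
A two-sided hypersurface of constant mean curvature that is stable under
volume-preserving variations has $\lambda_2(J)\ge0$. By Theorem \ref{B},
if it is closed and connected then it is a geodesic sphere. We make no
priority claim for this consequence; for the isoperimetric problem in
$\KH$, see Kalaj \cite{K}. Theorem \ref{B} itself assumes nothing about
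$H$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{C}:}
Put $\mu(r)=\Phi'(H_r^2)$. By \eqref{Phi} and \eqref{radial},
$$\frac1\mu=\frac{m^2k^4-q^2}{mk^4-q}=m+\frac{pq}{mk^4-q}.$$
Thus $\mu$ extends smoothly to $r=0$, and $m\mu\le1$. Both $\mu$ and
$H_r^2$ increase with $k$. As $k\to1$, we have $\Lambda_r\to0$ and
$\mu\to1/(m+q)$. So $\Phi$ is convex and of class $C^1$ on $[0,\infty)$,
and in particular
\begin{equation}\label{tangent}
\Lambda_r\le\Phi(H^2)-\mu\,(H^2-H_r^2).
\end{equation}

Take $o$ from Lemma \ref{balance} with $g=1$. By \eqref{energy},
\eqref{tangent} and Lemma \ref{weighted},
\begin{equation}\label{Cest}
\begin{aligned}
\lambda_2(-\Delta+V)\,|M|&\le\int_M(V+\Lambda_r-\varepsilon t)\\
&\le\int_M\big(V+\Phi(H^2)\big)-\int_M\Theta\,t,
\end{aligned}
\end{equation}
where
$$\Theta=\mu\,m(m-3)k^2+(1-m\mu)\varepsilon+2\mu'H_r.$$
Differentiation gives
$$-\frac{2\mu'H_r}{\mu}
=8q\cdot\frac{pk^2}{mk^2-q}\cdot\frac{m(k^2-1)}{mk^4-q}<4q,$$
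because $mk^2-q\ge pk^2$ and $mk^4-q>m(k^4-1)>2m(k^2-1)$. Since
$\KH\ne\mathbb CH^2$, we have $m\ge5$, and so $m(m-3)k^2>2m>4q$. It
follows that $\Theta>0$, and \eqref{Cest} proves the inequality.

If equality holds, then $t=0$ almost everywhere, so $M$ is a geodesic
sphere $S_r$ centered at $o$. Equality also holds in \eqref{minmax}. By
Example \ref{sphere}, this means that
$(\Lambda_r+V)\theta=\lambda_2(-\Delta+V)\theta$, so $V$ is constant. The
converse follows from Example \ref{sphere}.\qed

\begin{rem}
Theorems \ref{A} and \ref{B} include $\mathbb CH^2$. In that space the
function $\Theta$ is negative for large $r$, and we do not know whether
Theorem \ref{C} holds there for every potential.
\end{rem}

\end{document}
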